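\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Global Minima of Softly Broken $N=1$ Supersymmetric QCD}

\vspace{0.7cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{0.7cm}

\begin{abstract}
We analyse the absolute minima of softly broken supersymmetric QCD with gauge
group $SU(N_c)$, $N_c\geq 3$, without selecting a direction in field space.
For $N_f=N_c+1$ flavours, canonical kinetic terms and generic small soft terms,
there are exactly four phases, separated by three explicit inequalities.
A trilinear coupling alone breaks chiral symmetry once it exceeds the sum of
three soft masses, and it never gives the breaking pattern of QCD.
For $N_f=N_c$, where the vacuum has been regarded as incalculable, we obtain
results that do not depend on the form of the K\"ahler potential.
To leading order in the soft terms, a first-order transition occurs where the
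ultraviolet squark and gaugino masses satisfy
$m_Q=8\pi^2|m_\lambda|/(N_cg^2)$.
On this line the QCD-like vacuum is an absolute minimum, degenerate with the
chirally symmetric baryon point.
For slightly smaller squark masses the flavour symmetry is necessarily broken
to $SU(N_f)_V$.
The baryon point is not the ground state anywhere below the line, in
particular for anomaly mediation.
\end{abstract}
\end{titlepage}

\section{Introduction}

The low-energy degrees of freedom and the superpotential of $N=1$
supersymmetric (SUSY) QCD are known exactly \cite{seiberg}.
Small soft SUSY breaking terms lift its moduli space and thus give a way to
study chiral symmetry breaking in a non-SUSY gauge theory \cite{aspy}.
Two difficulties arise in finding the ground state.
The potential depends on many fields, and it depends on a K\"ahler potential
which is unknown for fields of the order of the dynamical scale $\Lambda$.

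For $N_f=N_c+1$, Chaichian and Kobayashi \cite{ck} considered mesons and
baryons with canonical kinetic terms and generic soft terms.
From one direction in field space they concluded that there are two vacua, and
that chiral symmetry is broken when the trilinear coupling is large enough.
Later work has concentrated on anomaly mediation, for which a QCD-like minimum
was found in Ref.\cite{murayama}.
A baryonic runaway at tree level was pointed out in Ref.\cite{lx}, and it was
shown in Ref.\cite{guide} that loop-induced masses lift it near the origin.
In Ref.\cite{ls} the anomaly-mediated potential was minimized numerically over
three real fields, and its baryon-free branch was solved analytically.

For $N_f=N_c$ the moduli space has two points of enhanced symmetry.
The meson point has the symmetry breaking pattern of QCD, while the baryon point
preserves chiral symmetry and breaks baryon number.
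They were compared for model K\"ahler potentials in Refs.\cite{aspy,ck,lx}.
Building on Ref.\cite{ar}, Luty and Rattazzi \cite{lr} found how the squark and
gaugino masses enter the effective Lagrangian for a general K\"ahler potential.
They determined the ground state for $N_c=2$ and vanishing gaugino mass.
For $N_c\geq3$ the baryon point is locally stable under a positive squark mass
squared \cite{abk}, but even the local stability of the meson point depends on
an unknown coefficient \cite{lr,abk}.
For anomaly mediation it was concluded in Ref.\cite{guide} that no minimum can
be identified, and in Ref.\cite{kmn} the meson point is taken to be the vacuum by
assumption.

Here we address the global problem in both cases.
For $N_f=N_c+1$ we minimize the potential of Ref.\cite{ck} over all complex
fields, for arbitrary positive soft masses and complex soft couplings.
We find four phases instead of two, with boundaries in closed form.
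For $N_f=N_c$ we show that the symmetries, the positivity of the kinetic terms
and the behaviour at large fields are enough to locate a first-order phase
transition, and to prove chiral symmetry breaking on one side of it.
As far as we know, these are the first results on the ground state of this
theory for $N_c\geq3$ that need no model of the K\"ahler potential.

Section 2 treats $N_f=N_c+1$, and its result is Table 1.
Section 3 treats $N_f=N_c$, and its results are the statements (i)--(iv).
At the end of that section we connect the two theories by a quark mass.
In section 4 we summarize and list what remains open.
We always take $N_c\geq 3$, and by a vacuum we mean an absolute minimum of the
potential.

\section{$N_f=N_c+1$}

The light fields are the $(N_c+1)\times(N_c+1)$ meson matrix $T^i_j$ and the
baryons $B_i$, $\overline B^j$, and the flavour symmetry is
$SU(N_c+1)\times SU(N_c+1)\times U(1)_B$.
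As in Ref.\cite{ck}, in this section the kinetic terms are canonical and the
potential is classical.
For normalized fields the superpotential \cite{seiberg} reads
\begin{equation}
W=W_1+W_2,\qquad W_1=\kappa B_iT^i_j\overline B^j,\qquad W_2=-\lambda\det T ,
\label{W}
\end{equation}
with $\kappa,\lambda>0$ and $\lambda\propto\Lambda^{2-N_c}$.
With flavour-symmetric soft terms the potential is
\begin{align}
V={}&\sum_\phi\left|\frac{\partial W}{\partial\phi}\right|^2
+m_B^2|B|^2+m_{\overline B}^2|\overline B|^2+m_T^2\,{\rm tr}\,T^\dagger T
\nonumber\\
&-(AW_1+A'W_2+h.c.).
\label{V}
\end{align}
The couplings $h'$ and $h'_T$ of Ref.\cite{ck} correspond to $\kappa A$ and
$-\lambda A'$, and we allow them to be complex.
A negative mass squared would make $V$ unbounded below along a single field,
and we take $m_B,m_{\overline B},m_T>0$.
Small SUSY breaking means small $\lambda$ with all other parameters fixed.
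It is convenient to define
$\sigma=m_B+m_{\overline B}$, $A_0=\max(|A|,|A'|)$ and
\begin{align}
\Delta_1&=|A|-\sigma-m_T,\nonumber\\
\Delta_2&=|A'|-(N_c+1)m_T,\label{Delta}\\
\Delta_3&=|A-A'|-\sigma-N_cm_T .\nonumber
\end{align}

In Ref.\cite{ck} the potential was evaluated for $T\propto{\bf 1}$ with the
meson $F$-terms set to zero.
These two conditions are incompatible for $T\neq0$, because
$B_i\overline B^j$ has rank at most one while $\partial\det T/\partial T^i_j$
then has full rank.
We therefore begin by deriving the directions in which a vacuum can lie.

A flavour rotation brings $T$ to the form ${\rm diag}(T_1,\dots,T_{N_c+1})$.
We put $C_i=\prod_{j\neq i}T_j$ and $w_i=B_i\overline B^i$ (no sum).
Then
\begin{align}
V&=V_0+\kappa^2|B|^2|\overline B|^2
+\sum_i\left[p_i|B_i|^2+\bar p_i|\overline B^i|^2-2\,{\rm Re}(z_iw_i)\right],
\nonumber\\
V_0&=\sum_i\left(\lambda^2|C_i|^2+m_T^2|T_i|^2\right)
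+2\lambda\,{\rm Re}(A'\det T),
\end{align}
where $p_i=\kappa^2|T_i|^2+m_B^2$,
$\bar p_i=\kappa^2|T_i|^2+m_{\overline B}^2$ and
$z_i=\kappa(\lambda C_i^*+AT_i)$.
Let $\gamma_i=|z_i|-\sqrt{p_i\bar p_i}$,
$\gamma=\max(0,\gamma_1,\dots,\gamma_{N_c+1})$ and $w=\sum_i|w_i|$.
Since $|B||\overline B|\geq w$, we have
\begin{equation}
V-V_0\ \geq\ \kappa^2w^2-2\sum_i\gamma_i|w_i|\ \geq\ -\gamma^2/\kappa^2 .
\label{bar}
\end{equation}
Equality requires $w=\gamma/\kappa^2$,
$p_i|B_i|^2=\bar p_i|\overline B^i|^2$, $z_iw_i\geq0$, and
$B_i=\overline B^i=0$ whenever $\gamma_i<\gamma$.
It is attained by putting the baryons into one flavour with
$\gamma_i=\gamma$, which we call flavour 1.
If $\gamma=0$ it is attained by vanishing baryons, and any flavour may be called
flavour 1.

With the baryons so placed, and with $T_1$ and $C_1$ fixed, the other mesons
enter $V$ only through
\begin{equation}
\lambda^2|T_1|^2\sum_{j>1}\ \prod_{k\neq1,j}|T_k|^2+m_T^2\sum_{j>1}|T_j|^2 .
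\end{equation}
By the inequality of arithmetic and geometric means, this is minimal if and only
if $|T_2|=\dots=|T_{N_c+1}|$.
Hence any configuration can be replaced, without raising $V$, by one of the form
\begin{equation}
B=(b,0,\dots,0),\quad \overline B=(\bar b,0,\dots,0),\quad
T={\rm diag}(X,Y,\dots,Y),
\label{red}
\end{equation}
with complex entries.
Moreover, every vacuum has this form up to a symmetry.
This is clear if $\gamma>0$ is attained by only one flavour.
Otherwise the argument applies to two different choices of flavour 1, so all
$|T_i|$ are equal and we may take $T\propto{\bf 1}$.
The equality conditions in (\ref{bar}) then give either $B=\overline B=0$ or
$\overline B\propto B^\dagger$, and a vector flavour rotation leads to
(\ref{red}).
The form (\ref{red}) with real entries is the one used in
Refs.\cite{guide,ls}.

Let $x=|X|$ and $v=|Y|$.
For $x=0$ the potential is positive except at the origin.
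For $x>0$ it is
\begin{align}
V&=\frac{|W|^2}{x^2}+m_T^2x^2+P_1+P_2-2\,{\rm Re}(AW_1+A'W_2),\label{Vred}\\
P_1&=(\kappa^2x^2+m_B^2)|b|^2+(\kappa^2x^2+m_{\overline B}^2)|\bar b|^2,
\nonumber\\
P_2&=N_c\left(\lambda^2x^2v^{2N_c-2}+m_T^2v^2\right),\nonumber
\end{align}
where $W_1=\kappa bX\bar b$ and $W_2=-\lambda XY^{N_c}$.
We shall use the bounds
\begin{equation}
P_1\geq2S(x)|W_1|,\qquad P_2\geq 2N_cm_T|W_2| ,
\label{P}
\end{equation}
where
\begin{equation}
S(x)=\frac{\sqrt{(\kappa^2x^2+m_B^2)(\kappa^2x^2+m_{\overline B}^2)}}{\kappa x}
\ \geq\ \max(\sigma,\kappa x).
\label{S}
\end{equation}
The first bound in (\ref{P}) is saturated by a suitable ratio $|b/\bar b|$, and
the second when $\lambda xv^{N_c-2}=m_T$.
The function $S$ equals $\sigma$ at $x_0=\sqrt{m_Bm_{\overline B}}/\kappa$ and
diverges for $x\to0$ and $x\to\infty$.

Let us check that a vacuum exists.
Put $\Omega=\max(|W_1|,|W_2|)$.
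Where $V\leq0$, each of the first four terms of (\ref{Vred}) is at most
$4A_0\Omega$, so the fields are bounded if $\Omega$ is.
Suppose that $\Omega\to\infty$ along a sequence with $V\leq0$.
If $|W_1|\geq\Omega/2$, then $S(x)\leq4A_0$ and $x$ stays in a compact part of
$(0,\infty)$.
It follows that $|W|=O(\Omega^{1/2})$ and eventually $|W_2|\geq\Omega/2$.
If $|W_1|<\Omega/2$, then $|W_2|=\Omega$ and $|W|>\Omega/2$, so that
$x^2\geq\Omega/(16A_0)$.
In both cases $x$ is bounded away from zero, and
$N_c|W_2|^2/v^2\leq P_2\leq4A_0\Omega$ gives $v^2\geq{\rm const}\cdot\Omega$.
Then $\Omega\geq\lambda xv^{N_c}\geq{\rm const}\cdot\Omega^{N_c/2}$, which is
impossible for $N_c\geq3$.
Thus the minimum is attained.

Two branches can be minimized directly.
For $Y=0$ we have $W=W_1$, and minimizing over $b$ and $\bar b$ gives the energy
\begin{equation}
E_1=\inf_{x>0}\ x^2\left[m_T^2-\big(|A|-S(x)\big)_+^2\right],
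\label{E1}
\end{equation}
where $(\cdot)_+$ is the positive part.
It is independent of $\lambda$, and it is negative if and only if $\Delta_1>0$.
For $B=\overline B=0$ the minimum at fixed $\det T$ has all $|T_i|$ equal to a
common value $t$.
With $y=\lambda t^{N_c-1}$ we obtain
\begin{equation}
E_2=\lambda^{-2/(N_c-1)}\min_{y\geq0}\ y^{2/(N_c-1)}
\left[(N_c+1)(y^2+m_T^2)-2|A'|y\right].
\label{E2}
\end{equation}
This is negative if and only if $\Delta_2>0$, and $y$ is then the larger root of
$N_cy^2-|A'|y+m_T^2=0$.
If $\Delta_1<0$ or $\Delta_2<0$, the potential on the corresponding branch is
positive away from the origin.
A vacuum with $b\bar b=0$ has $b=\bar b=0$, so it remains to decide when
$b$, $\bar b$, $X$ and $Y$ are all nonzero.

First let $\Delta_3>0$.
We take $x=x_0$ and saturate both bounds (\ref{P}), with $W_1=-W_2$ and
$(A-A')W_1>0$.
This configuration has
\begin{equation}
V=m_T^2x_0^2-2\Delta_3m_T\left(\frac{m_T}{\lambda x_0}\right)^{2/(N_c-2)} .
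\end{equation}
For small $\lambda$ it lies below both $E_1$ and $E_2$.
Therefore every vacuum has $b\bar bXY\neq0$.

Next let $\Delta_3<0$, and put $\eta=\min(-\Delta_3,N_cm_T)$.
On the segment joining $A$ and $A'$ in the complex plane there is a point $f$
with $|A-f|\leq\sigma$ and $|A'-f|\leq N_cm_T-\eta$, and it satisfies
$|f|\leq A_0$.
We write
\begin{equation}
AW_1+A'W_2=fW+(A-f)W_1+(A'-f)W_2 .
\label{split}
\end{equation}
Then (\ref{Vred})--(\ref{S}) give
$V\geq|W|^2/x^2-2A_0|W|+2\eta|W_2|$.
Since $V\leq0$ in a vacuum, we have there
\begin{equation}
|W|\leq2A_0x^2,\qquad 2\eta|W_2|\leq A_0^2x^2 .
\label{Wb}
\end{equation}
Suppose that a vacuum has $b\bar bXY\neq0$.
Stationarity under a common rescaling of $b$ and $\bar b$, and under a rescaling
of $Y$, gives
\begin{align}
P_1&=2\,{\rm Re}\left[(A-W^*/x^2)W_1\right]\leq6A_0|W_1|,\nonumber\\
(N_c-1)\lambda^2x^2v^{2N_c-2}+m_T^2v^2
&={\rm Re}\left[(A'-W^*/x^2)W_2\right]\leq3A_0|W_2| .
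\end{align}
The first line implies $\kappa x\leq3A_0$.
In the second line we use $|W_2|=\lambda xv^{N_c}$ on the one hand and
(\ref{Wb}) on the other, and find
\begin{equation}
\left(\frac{\kappa m_T^2}{9A_0^2\lambda}\right)^{2/(N_c-2)}
\leq\ v^2\ \leq\ \frac{27A_0^5}{2\eta\kappa^2m_T^2}.
\end{equation}
For small $\lambda$ the lower bound exceeds the upper one, and no such vacuum
exists.
The vacuum energy is then $\min(E_1,E_2)$.
If $\Delta_2>0$, the factor $\lambda^{-2/(N_c-1)}$ makes $E_2$ the smaller one.

We have thus proved the following.
{\it For any soft parameters with $\Delta_1\Delta_2\Delta_3\neq0$ and all
sufficiently small $\lambda$, the vacua of (\ref{V}) are those of Table 1.}

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|l|l|l|}\hline
 & condition & vacuum & unbroken continuous symmetry\\ \hline
I & $\Delta_1,\Delta_2,\Delta_3<0$ & origin &
$SU(N_c+1)^2\times U(1)_B$\\
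II & $\Delta_1>0$; $\Delta_2,\Delta_3<0$ & $b\bar bX\neq0$, $Y=0$ &
$SU(N_c)^2\times U(1)$\\
III & $\Delta_2>0$; $\Delta_3<0$ & $b=\bar b=0$, $|X|=|Y|\neq0$ &
$SU(N_c+1)_V\times U(1)_B$\\
IV & $\Delta_3>0$ & $b\bar bXY\neq0$ & $SU(N_c)_V\times U(1)$\\ \hline
\end{tabular}
\caption{The phases for $N_f=N_c+1$, in the notation of (\ref{Delta}) and
(\ref{red}).
In II and IV the $U(1)$ is a combination of baryon number and flavour
generators.}
\end{table}

The main case of Ref.\cite{ck} is $A'=0$.
Here the threshold for chiral symmetry breaking is exact for every $\lambda$.
Indeed, if $\Delta_1\leq0$ we can choose $f$ in (\ref{split}) with
$|f|\leq m_T$ and $|A-f|\leq\sigma$, which gives
$V\geq(|W|/x-m_Tx)^2\geq0$.
If $\Delta_1>0$, then $E_1<0$.
The origin is therefore a vacuum if and only if
\begin{equation}
|A|\leq m_B+m_{\overline B}+m_T .
\label{thr}
\end{equation}
For equal masses this is the familiar bound for a purely cubic superpotential
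\cite{fjr}, which the determinant leaves unchanged.
For small $\lambda$, increasing $|A|$ takes the theory through the phases I, II
and IV.
The QCD-like phase III needs the soft determinant term, whose effect is thus
more than a shift of the trilinear coupling.

For anomaly mediation $|A'|=(N_c-2)|m_{3/2}|$, and $\Delta_2=0$ reproduces the
boundary between I and III obtained in Ref.\cite{ls}.
Phase IV lies along the runaway direction of Ref.\cite{lx}.
Its energy grows like $\Lambda^2$, so it involves fields which are not small
compared with $\Lambda$.
The boundary $\Delta_3=0$, and the absence of deeper minima at such fields,
therefore depend on the assumption of canonical kinetic terms.
Note also that a positive universal squark mass squared in the ultraviolet gives
tachyonic baryons \cite{ar}, for which (\ref{V}) has no minimum at all.
In the next section we start from the ultraviolet soft terms and do not assume
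canonical kinetic terms.

\section{$N_f=N_c$}

We measure the $N_c\times N_c$ meson matrix $T$ and the baryons $B$,
$\overline B$ in units of the holomorphic scale.
The moduli space ${\cal M}$ is the smooth manifold \cite{seiberg}
\begin{equation}
\det T-B\overline B=1 .
\label{M}
\end{equation}
Its symmetries include $G=SU(N_c)\times SU(N_c)\times U(1)_B$ and charge
conjugation, which transposes $T$ and exchanges $B$ and $\overline B$.
The meson point and the baryon point are
\begin{equation}
p_M:\ T={\bf 1},\ B=\overline B=0,\qquad\quad
p_B:\ T=0,\ B=-\overline B=1 ,
\end{equation}
and we use the same names for their $G$-orbits.

The soft terms of the gauge theory which respect these symmetries are a gaugino
mass $m_\lambda$ and a common squark mass $m_Q$.
They are specified by the renormalization group invariants
\begin{equation}
m=-\frac{8\pi^2}{N_c}\lim_{\mu\to\infty}\frac{m_\lambda(\mu)}{g^2(\mu)},
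\qquad m_0^2=\lim_{\mu\to\infty}m_Q^2(\mu).
\end{equation}
Anomaly mediation is the case $m_0=0$, $m=m_{3/2}$.
We use the following result of Ref.\cite{lr}, eqs.(2.24), (2.26) and (2.43).
The coordinates of ${\cal M}$ are dimensionless and neutral under the anomalous
$U(1)$ and the anomaly-free $R$-symmetry.
Consequently, up to higher-derivative terms, the soft terms appear only in an
overall factor,
\begin{equation}
{\cal L}=\int d^4\theta\ \Lambda^2
\exp\left(\theta^2m+\bar\theta^2m^*-\theta^2\bar\theta^2m_0^2\right)K ,
\label{L}
\end{equation}
where $K$ is the K\"ahler potential of the SUSY theory on ${\cal M}$.
The scalar terms without derivatives are
\begin{equation}
\Lambda^2\left[(|m|^2-m_0^2)K+(m^*K_iF^i+h.c.)
+K_{i\bar\jmath}F^iF^{j*}\right].
\end{equation}
Eliminating the auxiliary fields gives
\begin{equation}
V=\Lambda^2\left[\,|m|^2\,\|\partial K\|^2+(m_0^2-|m|^2)K\,\right],\qquad
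\|\partial K\|^2=K^{i\bar\jmath}K_iK_{\bar\jmath}.
\label{VK}
\end{equation}
This potential appears in Ref.\cite{lr} for $N_c=2$ and in Ref.\cite{guide} for
$m_0=0$.
The neglected terms are of higher order in the soft masses divided by $\Lambda$.

We assume only two things about $K$.
\begin{itemize}
\item[(K1)] $K$ is smooth and invariant under $G$ and charge conjugation, and
the metric $K_{i\bar\jmath}$ is positive definite.
\item[(K2)] $K\to\infty$ at infinity in ${\cal M}$, and
$\|\partial K\|^2\geq cK$ outside a compact set, for some $c>0$.
\end{itemize}
The first is the standard statement that the moduli are the only massless
fields.
The second is a weak form of semiclassical behaviour at large fields.
The classical K\"ahler potential is homogeneous of degree two in the squarks and
satisfies $\|\partial K\|^2=K$.
A constant in $K$ only shifts $V$, so we take $K>0$.

The form of (\ref{VK}) suggests that we study the critical points of $K$, where
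$\partial K=0$.
They are stationary points of $V$ for all soft terms.
By (K2) they form a compact set, and we denote the largest and smallest values
of $K$ on it by $K_+$ and $K_-$.
The latter is the absolute minimum of $K$.

The meson point is critical, because no tangent vector there is invariant under
the unbroken $SU(N_c)_V\times U(1)_B$.
Near the baryon point we use the coordinates $T$ and $u$, with
\begin{equation}
B=e^{u}(1-\det T)^{1/2},\qquad \overline B=-e^{-u}(1-\det T)^{1/2}.
\end{equation}
Baryon number shifts ${\rm Im}\,u$, and charge conjugation combined with a baryon
rotation reverses the sign of $u$.
For $N_c\geq3$ the only invariant of first or second order in $T$ is
${\rm tr}\,T^\dagger T$.
Hence, as in Ref.\cite{abk},
\begin{equation}
K=K(p_B)+c_T\,{\rm tr}\,T^\dagger T+c_u({\rm Re}\,u)^2+\cdots ,
\end{equation}
where $c_T,c_u>0$ by (K1).
The baryon point is thus a local minimum of $K$, strict in the directions
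transverse to its orbit.

We now show that every critical point preserves a vector flavour group.
The argument is the convexity argument of Kempf and Ness, which extends to
general K\"ahler potentials \cite{kn}.
Let $H$ be a Hermitian generator of $G$.
The transformations $e^{\zeta H}$ with complex $\zeta$ preserve (\ref{M}), and
$K(e^{\zeta H}p)$ does not depend on ${\rm Im}\,\zeta$.
For real $s$, the function $k(s)=K(e^{sH}p)$ therefore obeys
\begin{equation}
k'(s)=2K_i\xi^i,\qquad k''(s)=4K_{i\bar\jmath}\,\xi^i\xi^{j*},
\label{conv}
\end{equation}
where $\xi$ is the holomorphic vector field generated by $H$.
Let $p$ be critical and not fixed by $H$.
Then $k''>0$ everywhere and $k'(0)=0$.
So $k(s)>k(0)$ for $s\neq0$, and $k\to\infty$ in both directions.

We bring $T$ to the form $e^{i\vartheta}{\rm diag}(t_1,\dots,t_{N_c})$ with
$t_i\geq0$.
Suppose that two entries differ, say $t_1>t_2$, and take
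$H={\rm diag}(1,-1,0,\dots,0)$ in the left flavour group.
If $t_2>0$, the value $s=\ln(t_2/t_1)$ exchanges the two entries, so that
$k(s)=k(0)$ by flavour symmetry.
If $t_2=0$, the point $e^{sH}p$ converges in ${\cal M}$ as $s\to-\infty$, so that
$k$ stays bounded.
Both are contradictions.
The same reasoning applies to $|B|$ and $|\overline B|$, with baryon number as
$H$ and charge conjugation as the exchange.
Up to $G$, every critical point therefore has
\begin{equation}
T=t\,{\bf 1},\qquad |B|=|\overline B|,
\label{crit}
\end{equation}
with complex $t$.
In particular, $p_B$ is the only critical point with $T=0$, and $p_M$ is the only
one with $B\overline B=0$.

Next we prove that
\begin{equation}
K_+>K(p_B)
\label{pass}
\end{equation}
by a mountain pass argument \cite{mp}.
Choose a small neighbourhood ${\cal O}$ of the orbit $p_B$, not containing
$p_M$, with $K\geq K(p_B)+2\delta$ on its boundary for some $\delta>0$.
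Join $p_B$ to $p_M$ by the path $T=s{\bf 1}$,
$B=-\overline B=(1-s^{N_c})^{1/2}$, $0\leq s\leq1$.
Let the path evolve under the downward gradient flow of $K$.
Its ends are critical and do not move, and by (K2) it stays in a compact set.
If (\ref{pass}) were false, the gradient would be bounded away from zero on the
part of this set where $K\geq K(p_B)+\delta$.
After a finite time the whole path would then have $K\leq K(p_B)+\delta$.
This is impossible, because the path must cross the boundary of ${\cal O}$.

We can now minimize (\ref{VK}).
For $m_0^2>|m|^2$ both terms are smallest at the absolute minima of $K$.
For $m_0^2=|m|^2\neq0$ the potential is non-negative and vanishes exactly at the
critical points.
For $m_0^2<|m|^2$ the coefficient of $K$ is negative, and by (\ref{pass}) a
critical point with $K=K_+$ has lower energy than $p_B$.

To find the vacua in the last case, we put $\epsilon=1-m_0^2/|m|^2$ and
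\begin{equation}
U_\epsilon=\frac{V}{\Lambda^2|m|^2}=\|\partial K\|^2-\epsilon K .
\end{equation}
For $0<\epsilon<c$ this function is positive outside the compact set of (K2),
and it takes the value $-\epsilon K_+<0$.
Vacua $p_\epsilon$ therefore exist and lie in that compact set.
They satisfy
\begin{equation}
0\leq\|\partial K\|^2(p_\epsilon)\leq\epsilon\,[K(p_\epsilon)-K_+].
\end{equation}
It follows that every limit point of $p_\epsilon$ as $\epsilon\to0$ is critical
and has $K\geq K_+$, hence $K=K_+$.
By (\ref{crit}) and (\ref{pass}) it has $T=t{\bf 1}$ with $t\neq0$, up to $G$.
Since
$-\epsilon K(p_\epsilon)\leq U_\epsilon(p_\epsilon)\leq-\epsilon K_+$, we also
obtain
\begin{equation}
\min U_\epsilon=
\begin{cases}
-\epsilon K_- & (\epsilon\leq0),\\
-\epsilon K_++o(\epsilon) & (\epsilon\to0^+).
\end{cases}
\label{kink}
\end{equation}

The vector flavour group is unbroken for small nonzero $\epsilon$ as well as in
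the limit.
To see this, suppose that there is a sequence of vacua $p_n$, with
$\epsilon_n\to0^+$, in which the singular values of $T$ are not all equal.
We diagonalize $T$ as above and pass to a subsequence converging to a point $p$.
Since $p$ has $T=t{\bf 1}\neq0$, we can write $p_n=e^{H_n}q_n$.
Here $q_n\to p$ has $T\propto{\bf 1}$, and $H_n\to0$ is a nonzero real traceless
diagonal generator of the left flavour group.
On the space of real traceless diagonal $H$, consider
$\Phi_n(H)=U_{\epsilon_n}(e^Hq_n)$.
It is invariant under permutations of the entries of $H$, so it is stationary
at $H=0$ as well as at $H_n$.
The functions $\Phi_n$ and their derivatives converge locally uniformly to
$\Phi(H)=\|\partial K\|^2(e^Hp)$ and its derivatives.
By (\ref{conv}) and the Cauchy--Schwarz inequality,
\begin{equation}
\Phi(sH)\geq\frac{k'(s)^2}{k''(s)}=k''(0)s^2+O(s^3).
\end{equation}
Here $\Phi(0)=0$, and $k''(0)>0$ for $H\neq0$ because $t\neq0$.
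The Hessian of $\Phi$ at $H=0$ is thus positive definite.
For large $n$, $\Phi_n$ is then strictly convex on a fixed ball around $H=0$ and
cannot have two stationary points in it.
This is a contradiction.

Collecting these facts, we have shown the following for the potential
(\ref{VK}) with any $K$ obeying (K1) and (K2).
\begin{itemize}
\item[(i)] {\it For $m_0^2>|m|^2$ the vacua are the absolute minima of $K$.
They do not move as the soft terms vary, and they preserve at least
$SU(N_c)_V$.}
\item[(ii)] {\it For $m_0^2=|m|^2\neq0$ the vacua are all the critical points of
$K$. In particular, the meson point and the baryon point are degenerate absolute
minima.}
\item[(iii)] {\it For $m_0^2<|m|^2$ the baryon point is never a vacuum.
There is an $\epsilon_*>0$ such that for
$(1-\epsilon_*)|m|^2<m_0^2<|m|^2$ every vacuum breaks
$SU(N_c)\times SU(N_c)$ exactly to $SU(N_c)_V$.}
\item[(iv)] {\it There is a first-order phase transition on the line
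$m_0^2=|m|^2\neq0$, that is, at}
\begin{equation}
m_Q=\frac{8\pi^2}{N_c}\,\frac{|m_\lambda|}{g^2}\qquad(\mu\to\infty).
\label{line}
\end{equation}
{\it By (\ref{pass}) and (\ref{kink}), the squark condensate
$\partial V_{\rm min}/\partial m_0^2$ jumps there by
$\Lambda^2(K_+-K_-)>0$.}
\end{itemize}
Statement (iii) shows that a ground state of the anomaly-mediated theory must
break either chiral symmetry or charge conjugation.
Indeed, all points with $T=0$ other than $p_B$ have $|B|\neq|\overline B|$.

Let us see what part the unknown coefficient of Refs.\cite{lr,abk,guide} still
plays.
Near the meson point we write $T=(1+B\overline B)^{1/N_c}e^{\Pi}$ with traceless
$\Pi$.
The symmetries give
\begin{align}
K={}&K(p_M)+c_\Pi\,{\rm tr}(\Pi+\Pi^\dagger)^2\nonumber\\
&+c_B\left[|B|^2+|\overline B|^2+a\,(e^{i\varphi}B\overline B+h.c.)\right]
+\cdots ,
\end{align}
with $c_\Pi,c_B>0$ and an unknown $a\geq0$.
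The quadratic form splits into modes with
$K\propto|\phi|^2+\frac a2(\phi^2+\phi^{*2})$, where $a$ is replaced by 1 for the
mesons.
For such a mode $\|\partial K\|^2\propto|\phi^*+a\phi|^2$, with the same factor.
From (\ref{VK}) the baryon masses are
\begin{equation}
m_\pm^2=(1\pm a)\left(m_0^2\pm a|m|^2\right),
\end{equation}
while the mesons give the pions and scalars of mass squared $2(m_0^2+|m|^2)$.
Apart from the borderline value $a=1$, there are two possibilities.

If $a>1$, the meson point is locally stable for $0\leq m_0^2<a|m|^2$.
This covers the whole interval from anomaly mediation to the line (\ref{line}).
If $a<1$, it is locally stable for $m_0^2>a|m|^2$, which covers the line and
everything above it.
In this case $p_M$ is a local minimum of $K$, and the proof of (\ref{pass}) also
gives $K_+>K(p_M)$.
Then neither $p_M$ nor $p_B$ is a vacuum anywhere below the line.
Just below it there is a third phase, with $T\neq0$ and $B\overline B\neq0$, in
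which the unbroken continuous symmetry is $SU(N_c)_V$.

Finally we return to $N_f=N_c+1$ and give the last flavour a SUSY mass, by adding
$\mu_0^2T^{N_c+1}_{N_c+1}$ to (\ref{W}).
The SUSY vacua are described by the $N_c\times N_c$ block $T'$ and the last
components of the baryons, with
$\lambda\det T'-\kappa B\overline B=\mu_0^2$.
After a rescaling this is ${\cal M}$.
There is an anomaly-free $R$-symmetry under which the massless flavours are
neutral and the massive one has charge 1.
Consider the soft terms generated by a conformal compensator and a background
gauge superfield for this symmetry, as in section 3 of Ref.\cite{lr}, and let
them be small compared with the SUSY masses.
They consist of anomaly mediation with $m_{3/2}=m$, together with squark masses
squared $m_0^2$ for the massless flavours and $-m_0^2/2$ for the massive one.
The moduli are $R$-neutral, so the effective Lagrangian again has the form
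(\ref{L}).
Given (K1) and (K2), the statements (i)--(iv) hold in terms of $m$ and $m_0$ for
any value of the quark mass.

With the canonical kinetic terms of section 2 we can be more explicit.
They give
\begin{equation}
K=\alpha_T\,{\rm tr}\,T^\dagger T+\alpha_B\left(|B|^2+|\overline B|^2\right),
\qquad
a=\frac{\alpha_T}{\alpha_B}=\frac{\kappa}{\mu_0^2}
\left(\frac{\mu_0^2}{\lambda}\right)^{2/N_c}.
\end{equation}
Let $z=\det T$.
Projecting the gradient onto ${\cal M}$ gives
\begin{equation}
K-\|\partial K\|^2\leq
\frac{|(N_c-2)z+2|^2}{N_c|z|^{2-2/N_c}/\alpha_T+2|z-1|/\alpha_B}.
\end{equation}
The right side is bounded for bounded $z$, and at large $z$ it is at most
$[(1-2/N_c)^2+o(1)]K$, so (K2) holds.
On the locus (\ref{crit}) we have
$K=N_c\alpha_T|z|^{2/N_c}+2\alpha_B|z-1|$.
Apart from $z=0$ and $z=1$, this can be stationary only for $0<z<1$ with
$z^{1-2/N_c}=a$.
For a light flavour $a>1$, so $p_B$ and $p_M$ are the only critical points, and
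(\ref{pass}) gives $K_-=K(p_B)$ and $K_+=K(p_M)$.
At a small distance $d$ from the orbit $p_M$, which is nondegenerate for
$a\neq1$, we have $U_\epsilon+\epsilon K_+\geq(c_1-c_2\epsilon)d^2$ with
constants $c_1,c_2>0$.
In this case the vacuum is therefore exactly the QCD-like point just below the
line $m_0^2=|m|^2$, and the baryon point everywhere above it.

\section{Conclusions}

For $N_f=N_c+1$ we have found all vacua of the meson--baryon potential with
canonical kinetic terms and generic small soft terms.
The signs of the three quantities (\ref{Delta}) select one of four phases.
A trilinear coupling alone breaks chiral symmetry above the threshold
(\ref{thr}), always together with the vector flavour symmetry.
The pattern of QCD requires a soft determinant term with
$|A'|>(N_c+1)m_T$ and $A$ sufficiently close to $A'$.

For $N_f=N_c$ the unknown K\"ahler potential does not prevent global statements.
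The theory has a first-order transition on the line (\ref{line}).
The QCD-like vacuum is a ground state on this line, and chiral symmetry is broken
to $SU(N_f)_V$ in an interval below it.
These results hold to leading order in the soft terms, under the assumptions
(K1) and (K2).

We have not determined the width $\epsilon_*$ of this interval or the coefficient
$a$, since both depend on $K$.
For the pure $N_f=N_c$ theory it thus remains open whether baryon number is
preserved in the interval, which critical point is the vacuum above the line,
and whether the interval extends to anomaly mediation.

\begin{thebibliography}{99}

\bibitem{seiberg}
N.~Seiberg, Phys. Rev. {\bf D49} (1994) 6857;
Nucl. Phys. {\bf B435} (1995) 129.

\bibitem{aspy}
O.~Aharony, J.~Sonnenschein, M.E.~Peskin and S.~Yankielowicz,
Phys. Rev. {\bf D52} (1995) 6157.

\bibitem{ck}
M.~Chaichian and T.~Kobayashi, hep-th/9808114.

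\bibitem{murayama}
H.~Murayama, Phys. Rev. Lett. {\bf 126} (2021) 251601.

\bibitem{lx}
A.~Luzio and L.-X.~Xu, arXiv:2202.01239.

\bibitem{guide}
C.~Cs\'aki, A.~Gomes, H.~Murayama, B.~Noether, D.R.~Varier and O.~Telem,
arXiv:2212.03260.

\bibitem{ls}
C.H.~de Lima and D.~Stolarski, arXiv:2307.13154.

\bibitem{ar}
N.~Arkani-Hamed and R.~Rattazzi, hep-th/9804068.

\bibitem{lr}
M.A.~Luty and R.~Rattazzi, hep-th/9908085.

\bibitem{abk}
S.~Abel, M.~Buican and Z.~Komargodski, arXiv:1105.2885.

\bibitem{kmn}
D.~Kondo, H.~Murayama and B.~Noether, arXiv:2505.18138.

\bibitem{fjr}
J.-M.~Fr\`ere, D.R.T.~Jones and S.~Raby, Nucl. Phys. {\bf B222} (1983) 11.

\bibitem{kn}
G.~Kempf and L.~Ness, Lecture Notes in Math. {\bf 732} (1979) 233;\\
H.~Azad and J.-J.~Loeb, Bull. London Math. Soc. {\bf 25} (1993) 162.

\bibitem{mp}
A.~Ambrosetti and P.H.~Rabinowitz, J. Funct. Anal. {\bf 14} (1973) 349.

\end{thebibliography}
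\end{document}
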